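# Irreversible thermal broadening of spectral holes in glasses at arbitrary hydrostatic pressure

Claude

*Autonomous unpublished manuscript*

The residual broadening of a spectral hole after a temperature cycle is calculated without expansion in the pressure $P$. The existing theory of this effect is of first order in $P$, is limited to quartic potentials, uses a sharp freezing temperature, and takes the sign of the pressure effect from experiment. All four restrictions are removed here. For a general class of anharmonic potentials, the broadening at any pressure is the product of an amplitude $\Phi(P)$ and a universal kinetic factor, with controlled error. The kinetic factor is found in closed form one order beyond the freezing approximation. It grows with the dwell time at the cycling temperature but falls with the duration of the initial cooling. The amplitude is evaluated exactly in three models. For quartic potentials it is set by modes that had a single well before compression. For a Lennard-Jones-type bond in a random elastic cage it is proved to decrease at all pressures, provided that strongly oversized cages become rarer with size. For an inverse-power-law glass it equals $\Phi(0)(1+B'P/B_0)^{-(B'-3)/2B'}$, where $B_0+B'P$ is the bulk modulus. With no fitted parameter, this law gives a reduction of 22% for polystyrene at 4.9 kbar, against 36% measured.

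PACS numbers: 71.55.Jv, 62.50.+p, 78.40.Me

## I. INTRODUCTION

The low-temperature properties of glasses are governed by two-level systems (TLSs) [1]. The soft anharmonic potential (SAP) model [2] describes them as double wells of a random quartic potential. A spectral hole burned at temperature $T_b$ registers the TLSs that later change wells, so it stays broadened after the sample has been warmed to $T_c$ and cooled back. Köhler, Zollfrank, and Friedrich [3] assigned a sharp freezing temperature to each TLS and obtained a $T^{3/2}$ law for this broadening.

Takahashi *et al.* [4] found that pressure suppresses the effect in chlorin-doped polystyrene. Their theory gives

$$\Gamma_{SD}\approx A\,(1-2\beta\kappa P)\,[\ln(t_e/\tau_0)]^{1/2}\,(T_c^{3/2}-T_b^{3/2}). \tag{1}$$

Here $\kappa$ couples the soft coordinate to pressure, $\beta$ is a fitted asymmetry of the distribution of potentials, $t_e$ is an unspecified experimental time, and $\tau_0^{-1}$ is the attempt frequency. They noted that their data appear to deviate from linearity in $P$.

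Several related results are known. The SAP can be written with a linear term in place of the cubic one [5], and Kikas and Rebane [6] pointed out that pressure then moves the potentials along straight lines. Gurevich, Parshin, and Schober [7] treated pressure-induced random forces to all orders, for the vibrational spectrum. Shelkan and Hizhnyakov [8] found numerically that the pressure effect on TLSs in a chain can have either sign. Soft vibrations of general random potentials were analyzed by Gurarie and Chalker [9]. Rate equations have been applied to nonequilibrium spectral diffusion [10] and to the freezing of TLSs on cooling [11]. To our knowledge, none of these works extends Eq. (1) beyond first order in $P$ or determines its time $t_e$.

The aim of this paper is to do both, for potentials of general shape. The main result is Eq. (18), with the amplitude given by Eq. (5) and evaluated in Eqs. (20), (22), and (23).

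## II. CONDITIONS OF THE CYCLING EXPERIMENT

No new measurements are reported. We consider the following idealization of the procedure of Ref. 4, at fixed pressure, and set $k_B=1$.

The sample starts in equilibrium at $T_0>T_c$ and is cooled to $T_b$ with $\dot T=-T/\tau_1$. After a pause, the hole is burned at time $t_1$ and is first measured at $t_1+t_r$. The sample is then heated with $\dot T=T/\tau_h$, held at $T_c$ for a time $t_c$, and cooled with $\dot T=-T/\tau_2$. After another pause at $T_b$, the hole is measured at time $t_2$.

All these durations are fixed multiples of a time $t_e$, and the temperature ratios are fixed. The large parameter is $L=\ln(t_e/\tau_0)$, which is about 32 in Ref. 4.

We use the standard result [12] that independent, randomly placed sites coupled to the probe as $1/r^3$ produce a Lorentzian diffusion kernel. Its width is additive over the sites that have changed wells:

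$$\Gamma(t)=n\langle C\,d\,\Pi(t)\rangle,\qquad \Gamma_{SD}=\Gamma(t_2)-\Gamma(t_1+t_r). \tag{2}$$

Here $n$ is the number density of sites, $d$ is the distance between the two minima, and $C$ is the strength of coupling to the probe. The quantity $\Pi(t)$ is the probability that the wells occupied at $t_1$ and at $t$ differ.

As in Ref. 4, the jumps are thermally activated. Let $V$ be the barrier seen from the upper well and $E\ge0$ the energy difference of the wells. The rates are

$$k_\downarrow=\tau_0^{-1}e^{-V/T},\qquad k_\uparrow=\tau_0^{-1}e^{-(V+E)/T}. \tag{3}$$

## III. THEORY

### A. General soft anharmonic potentials

Let $U(y)$ be the enthalpy of a site *at the working pressure*, as a function of a dimensionless soft coordinate. We make two assumptions.

(i) The fourth derivative obeys $0<u_-\le U''''/24\le u_+$, and the fifth and sixth derivatives are bounded. Then $U'''$ has exactly one zero, which we take as the origin. Up to a constant,

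$$U(y)=by+ay^2+R(y),\qquad R(y)=uy^4+vy^5+O(y^6). \tag{4}$$

(ii) The coupling $C$ is bounded. For given $R$ and $C$, the pair $(a,b)$ has a bounded probability density $\rho(a,b)$, with $\rho(a,b)-\rho(0,0)=O(|a|+|b|)$.

The bounds are the same for all sites. No symmetry of $\rho$ is assumed, and $a$, $b$, $R$, $C$, and $n$ may depend on $P$ in any way. In error estimates, energies are measured in units of $u_-$.

The point $a=b=0$ is the cusp at which a double well is born. We shall show that the relevant amplitude is the weighted density of sites at this point,

$$\Phi(P)=n\,\langle C\sqrt u\,\rho(0,0)\rangle, \tag{5}$$

which we take to be nonzero.

### B. Distribution function of the barriers

#### 1. An exact Jacobian

By (i), $U''$ is strictly convex with its minimum at $y=0$. Double wells therefore occupy a connected region of the form $a<0$, $b_-(a)<b<b_+(a)$. Denote their extrema by $y_1<y_2<y_3$, and put

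$$p=y_2-y_1,\quad q=y_3-y_2,\quad V_L=U(y_2)-U(y_1),\quad V_R=U(y_2)-U(y_3),$$

so that $d=p+q$. Since $U'(y_i)=0$, a variation of $a$ and $b$ at fixed $R$ changes $U(y_i)$ by $y_i\,\delta b+y_i^2\,\delta a$. The Jacobian is thus a Vandermonde determinant, whatever $R$ may be:

$$\left|\frac{\partial(V_L,V_R)}{\partial(a,b)}\right|=p\,q\,d. \tag{6}$$

Newton's interpolation formula gives $U'(y)=(y-y_1)(y-y_2)(y-y_3)D(y)$. Here $D$ is the third divided difference of $U'$ at $y_1,y_2,y_3,y$, and it lies between $4u_-$ and $4u_+$. Integration between the extrema yields

$$V_L=\tfrac13u_L\,p^3(p+2q),\qquad V_R=\tfrac13u_R\,q^3(q+2p), \tag{7}$$

where $u_L$ and $u_R$ are weighted means of $D/4$ over the two intervals. In particular, $V_L+V_R\ge u_-d^4/8$. By Rolle's theorem $y_1<0<y_3$, and $U''$ vanishes in this interval. Hence $a=O(d^2)$ and $b=O(d^3)$.

If $(V_L,V_R)$ stays in a compact part of the open positive quadrant, Eq. (7) bounds $p$ and $q$ from above and below. The map $(a,b)\mapsto(V_L,V_R)$ is therefore proper. By Eq. (6) it is locally invertible, and the quadrant is simply connected, so the map is a bijection onto the quadrant. The density of sites in the $(V_L,V_R)$ plane, with the weight $Cd$ of Eq. (2), is then exactly

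$$n\left\langle \frac{C\,\rho(a,b)}{pq}\right\rangle. \tag{8}$$

#### 2. Low barriers

Let $J(V_L,V_R)$ be the value of $1/(pq)$ determined by Eq. (7) with $u_L=u_R=1$. In general, $1/(pq)=J(V_L/u_L,V_R/u_R)$.

The function $J$ is symmetric and homogeneous of degree $-1/2$, with $J(W,W)=W^{-1/2}$. For $q\le p$ we have $q^3(q+2p)/3\le p^2q^2$, so $J\le V^{-1/2}$, where $V=\min(V_L,V_R)$. For $u_L=u_R=1$, moreover,

$$\frac{\partial(\ln V_L,\ln V_R)}{\partial(\ln p,\ln q)}=
\begin{pmatrix}3+\alpha&1-\alpha\\1-\alpha'&3+\alpha'\end{pmatrix},\qquad
\alpha=\frac{p}{p+2q},\quad\alpha'=\frac{q}{q+2p}. \tag{9}$$

This matrix is uniformly diagonally dominant, and its derivatives with respect to $\ln p$ and $\ln q$ are bounded. Consequently $\ln p$, $\ln q$, and $\ln J$ have bounded first and second derivatives with respect to $\ln V_L$ and $\ln V_R$.

We now take the quintic term into account. The second divided difference of $U'$ at its three zeros vanishes, so Eq. (4) gives $y_1+y_2+y_3=O(d^2)$. On $[y_1,y_3]$ it follows that $D(y)=4u+5v(y-\bar y)+O(d^2)$, where $\bar y$ is the mean of the $y_i$. Therefore

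$$u_L=u+\tfrac54v\,\mu(p,q)+O(d^2),\qquad u_R=u-\tfrac54v\,\mu(q,p)+O(d^2). \tag{10}$$

Here $\mu$ is the weighted mean of $y-\bar y$ over the left interval. It equals $d$ times a smooth function of $p/d\in[0,1]$. With $c_{L,R}=-\partial\ln J/\partial\ln V_{L,R}$, we obtain

$$\frac1{pq}=\sqrt u\,J\left\{1+\frac{5v}{4u}\big[c_L\mu(p,q)-c_R\mu(q,p)\big]+O(d^2)\right\}.$$

Inside $\mu$, the distances $p$ and $q$ may be replaced by their values for $u_L=u_R=u$, at a cost $O(d^2)$. The square bracket is then odd under $V_L\leftrightarrow V_R$. For $d$ of order unity or larger, the estimate follows directly from $1/(pq)=O(J)$.

A given pair $(V,E)$ is realized twice, with the upper well on the left or on the right. The odd term cancels in the sum. By (ii), $\rho(a,b)=\rho(0,0)+O(d^2)$, and $d^2=O(\sqrt{V+E})$. The weighted distribution function is thus

$$\bar F(V,E)=2J(V,V+E)\left[\Phi(P)+O\big(\sqrt{V+E}\big)\right]. \tag{11}$$

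### C. Residual broadening after a temperature cycle

#### 1. Separation of pressure from kinetics

Since $T\le T_0$ throughout, the occupation $w$ of the upper well never exceeds $e^{-E/T_0}$. A change of wells requires that the upper well be occupied at one of the two times. It also requires at least one jump, and after $t_1$ the mean jump frequency is at most $2\tau_0^{-1}e^{-E/T_0-V/T_c}$. Hence

$$\Pi(t)\le 2e^{-E/T_0}\min\left\{1,\ \frac{t-t_1}{\tau_0}\,e^{-V/T_c}\right\}. \tag{12}$$

We insert Eq. (11) into Eq. (2). By Eq. (12) and $J\le V^{-1/2}$, the error term integrates to $O(LT_c^2)$. This gives

$$\Gamma_{SD}=\Phi(P)\,\mathcal K+O(LT_c^2),\qquad
\mathcal K=2\int_0^\infty\!\!dV\!\int_0^\infty\!\!dE\;J\,[\Pi(t_2)-\Pi(t_1+t_r)]. \tag{13}$$

The factor $\mathcal K$ depends only on the temperature history and on $\tau_0$. Neither a freezing approximation nor an expansion in $P$ has been used.

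#### 2. Probability of a change of wells

Introduce the mean barrier $W=V+E/2$ and the functions

$$f(\epsilon)=\frac1{1+e^{\epsilon}},\qquad h=f(1-f),\qquad \ell(\epsilon)=\ln[2\cosh(\epsilon/2)].$$

The total rate is $k=k_\uparrow+k_\downarrow=\tau_0^{-1}\exp[\ell(E/T)-W/T]$. The dynamics (3) is equivalent to a Poisson sequence of renewals with rate $k$. At each renewal the upper well is chosen with probability $f(E/T)$. Thus $w(t)$ is the mean of $f(E/T)$ over the temperature of the last renewal before $t$.

Let $w_1=w(t_1)$, $w_2=w(t)$, and $\Lambda=\int_{t_1}^tk\,dt'$. The probability of occupying the upper well at both times is $w_1[w_2+(1-w_1)e^{-\Lambda}]$. Therefore, exactly,

$$\Pi=w_1(1-w_1)+w_2(1-w_2)+(w_1-w_2)^2-2w_1(1-w_1)e^{-\Lambda}. \tag{14}$$

Below, $\tilde O(X)$ means $O(X)$ times a fixed power of $\ln L$. "Negligible" means smaller than every power of $1/L$.

By Eq. (12), the region $E>4T_0\ln L$ contributes $O(L^{-7/2})T_c^{3/2}$ to $\mathcal K$, and we omit it. Put $\lambda=\ln^2L$. Two windows, $|W/T_b-L|\le\lambda$ and $|W/T_c-L|\le\lambda$, divide the $W$ axis into five parts.

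Below the lower window, $k\ge e^\lambda/t_e$ even at $T_b$. These sites are in equilibrium at the burning and at both measurements, and they lose their memory in between. They cancel in Eq. (13), so the very low barriers, for which Eq. (3) would be unrealistic, play no role. Above the upper window the contribution is negligible by Eq. (12).

In the three remaining parts $E/W=\tilde O(L^{-1})$. The symmetry of $J$ then gives $J=W^{-1/2}[1+\tilde O(L^{-2})]$.

#### 3. Sites between the windows

These sites are frozen at $T_b$ and lose their memory at $T_c$. Both $\Pi(t_1+t_r)$ and the factor $e^{-\Lambda}$ for the full cycle are negligible. The occupations $w_1$ and $w_2$ are fixed during the first and the second cooling, respectively.

Put $z=W/T$ and $\epsilon=EL/W$. During cooling number $i$ we have $dt=\tau_i\,dz/z$. Except with negligible probability, the last renewal occurs at $|z-L|\le\lambda$. In this range

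$$k\,dt=A_i\,e^{-z}\,[1+\tilde O(L^{-1})]\,dz,\qquad A_i=\frac{\tau_i}{\tau_0L}\,e^{\ell(\epsilon)}.$$

The position $Z$ of the last renewal thus has the distribution function $\exp(-A_ie^{-z})+\tilde O(L^{-1})$. Its mean is $\ln A_i+\gamma+\tilde O(L^{-1})$, where $\gamma$ is Euler's constant. Expanding $w_i=\langle f(\epsilon Z/L)\rangle$ about this mean, we find

$$w_i=f\!\left(\epsilon\left[1+\frac{s_i+\ell(\epsilon)}L\right]\right)+\tilde O(L^{-2}),\qquad s_i=\ln\frac{\tau_i}{t_eL}+\gamma. \tag{15}$$

In particular, $(w_1-w_2)^2=\tilde O(L^{-2})$.

Three integrals over the real line are needed:

$$\int h\,d\epsilon=1,\qquad \int h\,\ell\,d\epsilon=1,\qquad \int \epsilon\,h\,\ell'\,d\epsilon=\tfrac12.$$

The first two follow from $h\,d\epsilon=-df$ and $\ell=-\frac12\ln[f(1-f)]$. The third follows from $h\ell'=-h'/2$. We expand $w_i(1-w_i)$ to first order in $1/L$ and integrate by parts:

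$$2\int w_i(1-w_i)\,dE=\frac WL\left[1-\frac{s_i+3/2}{L}+\tilde O(L^{-2})\right]=\frac{W}{L_i}\,[1+\tilde O(L^{-2})], \tag{16}$$

where

$$L_i=\ln\frac{\tau_i}{\tau_0L}+\gamma+\frac32.$$

Between the windows, the integrand of $\mathcal K$ with respect to $W$ is therefore $W^{1/2}(L_1^{-1}+L_2^{-1})$, with relative error $\tilde O(L^{-2})$.

#### 4. Sites in the windows

The windows have width $\tilde O(1)T_c$. An error $\tilde O(L^{-1})$ in $\Pi$ there changes $\mathcal K$ by only $\tilde O(L^{-3/2})T_c^{3/2}$.

In the upper window, the last renewal before $t_1$ and all later renewals occur at $T=T_c[1+\tilde O(L^{-1})]$, except with negligible probability. The term $\Pi(t_1+t_r)$ is negligible, and Eq. (14) gives

$$\Pi(t_2)=2h(E/T_c)\,(1-e^{-\Lambda})+\tilde O(L^{-1}).$$

Integrating the rate over the dwell and the two ramps, we have

$$\Lambda=k(T_c)\,t_c^*\,[1+\tilde O(L^{-1})],\qquad t_c^*=t_c+(\tau_h+\tau_2)/L.$$

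Now use the identity

$$\int_{-\infty}^{\infty}\big[1-\exp(-Ae^{-z})-\Theta(-z)\big]\,dz=\ln A+\gamma,$$

where $\Theta$ is the unit step. It shows that $1-e^{-\Lambda}$ acts as a sharp upper cutoff at $W/T_c=\ln(t_c^*/\tau_0)+\ell(E/T_c)+\gamma$. Averaging over $E$ with the weight $h$ replaces $\ell$ by 1. The cutoff is thus at $W=L_cT_c$, with

$$L_c=\ln(t_c^*/\tau_0)+\gamma+1.$$

In the lower window, the last renewals before the burning and before each measurement occur at $T=T_b[1+\tilde O(L^{-1})]$. The cycle erases all memory, so

$$\Pi(t_2)-\Pi(t_1+t_r)=2h(E/T_b)\,e^{-k(T_b)t_r}+\tilde O(L^{-1}).$$

The same identity gives a lower cutoff at $W=L_rT_b$, with $L_r=\ln(t_r/\tau_0)+\gamma+1$.

On the retained sides of the cutoffs the integrand is $2T_{b,c}W^{-1/2}$. This equals $W^{1/2}(L_1^{-1}+L_2^{-1})$ with relative error $\tilde O(L^{-1})$. The three parts therefore join into one integral from $L_rT_b$ to $L_cT_c$:

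$$\mathcal K=\frac23\left(\frac1{L_1}+\frac1{L_2}\right)\left[(L_cT_c)^{3/2}-(L_rT_b)^{3/2}\right][1+\tilde O(L^{-2})]. \tag{17}$$

#### 5. The broadening law

The quantities $L_1$, $L_2$, $L_c$, and $L_r$ differ from $L$ by $O(\ln L)$. To the stated accuracy, $L_c^{3/2}(L_1^{-1}+L_2^{-1})=2(3L_c-L_1-L_2)^{1/2}$, and likewise for $L_r$. Equations (13) and (17) then give

$$\boxed{\;\Gamma_{SD}=\frac43\,\Phi(P)\left[\sqrt{\mathcal L(t_c^*)}\;T_c^{3/2}-\sqrt{\mathcal L(t_r)}\;T_b^{3/2}\right]\;} \tag{18}$$

where

$$\mathcal L(t)=\ln\frac{e^{\gamma}L^2\,t^3}{\tau_0\,\tau_1\tau_2}. \tag{19}$$

The relative error is $\tilde O(L^{-2})+O(\sqrt{LT_c/u_-})$. It is uniform over any pressure range in which (i) and (ii) hold uniformly and $\Phi$ stays away from zero. Equation (1) is recovered when $\mathcal L$ is replaced by $L$ and a smooth $\Phi$ is linearized in $P$.

### D. Pressure dependence of the amplitude

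#### 1. Quartic potential with linear coupling

The model of Ref. 4 is $U=U_0(\eta x^2+\xi x^3+x^4+\kappa Px)$, with constant $n$ and $C$. The known substitution [5,6] $x=y-\xi/4$ brings it to the form (4), with

$$a=U_0a_0,\quad b=U_0(b_0+\kappa P),\qquad a_0=\eta-\tfrac38\xi^2,\quad b_0=\tfrac18\xi^3-\tfrac12\eta\xi.$$

The Jacobian is $|\eta|/2$. The distribution of $(\eta,\xi)$ is thus $F=\frac12|\eta|\,\rho_0(a_0,b_0)$, where $\rho_0$ is the density of $(a_0,b_0)$. For $\kappa$ distributed independently of these parameters, Eq. (5) gives

$$\frac{\Phi(P)}{\Phi(0)}=\frac{\langle\rho_0(0,-\kappa P)\rangle_\kappa}{\rho_0(0,0)}. \tag{20}$$

For a single value of $\kappa$, the cycling amplitude therefore traces out the distribution of internal forces. Any smooth positive $\Phi$ on a finite pressure range can be obtained in this way, so the quartic model itself imposes no further restriction.

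At zero pressure, the point $(0,-\kappa P)$ represents a *single* well, with

$$\eta=6(\kappa P/4)^{2/3},\qquad \xi=4(\kappa P/4)^{1/3},\qquad \eta\xi=6\kappa P.$$

If the distribution $F\propto|\eta|(1-\beta\eta\xi)$ of Ref. 4 is used as written, for single as well as double wells, Eq. (20) becomes

$$\Phi(P)/\Phi(0)=1-6\beta\kappa P. \tag{21}$$

The coefficient is three times that of Eq. (1). The reason is that Eq. (1) was derived by expanding about the barrier top, which requires $\kappa P\ll|\eta|^{3/2}$. At fixed $P$ this condition fails for low barriers.

One may instead take $\rho_0\propto1+2\beta b_0$, which agrees with the above $F$ to first order in $\xi$. The factor $1-2\beta\kappa P$ is then exact for as long as this linear form holds.

#### 2. A bond in a random elastic cage

We next derive the sign of the effect from a pair potential $\phi(r)$. Let one bond be embedded in a harmonic medium. After the medium is eliminated,

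$$U(r)=\phi(r)+\tfrac12g\,(r-r_0)^2+\sigma Pr.$$

Here $\sigma>0$ is an effective area. The cage stiffness $g$, which is bounded away from zero, and the cage size $r_0$ have a smooth joint density $G(g,r_0)$. The quantities $n$, $C$, and $\sigma$ are constant.

Let $\phi$ have its minimum at $r_m$, and let $\phi'$ and $\phi''$ vanish at infinity. Let $\phi'''$ change sign once, from negative to positive, at a point $r_*$ where $\phi''''>0$. The Lennard-Jones and Morse potentials have these properties. It follows that $\phi''<0$ and $\phi'>0$ for $r\ge r_*$, and hence $r_*>r_m$.

Assumption (i) holds near $r_*$, which is sufficient. Indeed, $V_L+V_R$ is the integral of $|U'|$ over an interval that contains $r_*$. Since $\phi'$ is not linear on either side of $r_*$, this integral is small only if the interval is short. Sites with $V+E$ above a fixed energy are exponentially suppressed by Eq. (12).

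With $y=r-r_*$ we have

$$2a=g+\phi''(r_*),\qquad b=\phi'(r_*)+g(r_*-r_0)+\sigma P,$$

and $|\partial(a,b)/\partial(g,r_0)|=g/2$. Setting $a=b=0$ gives

$$\frac{\Phi(P)}{\Phi(0)}=\frac{G(g_*,\ r_c+\sigma P/g_*)}{G(g_*,\ r_c)},\qquad g_*=-\phi''(r_*),\quad r_c=r_*+\frac{\phi'(r_*)}{g_*}>r_m. \tag{22}$$

Symmetric low-barrier TLSs thus form only in oversized cages, where the bond is under tension. Under pressure, still larger cages are needed.

For the Lennard-Jones potential, $r_*=(13/4)^{1/6}r_m$ and $r_c=\frac{16}{13}r_*\approx1.50\,r_m$. Hence *$\Phi$ decreases strictly at every $P\ge0$ whenever $G(g_*,r_0)$ decreases strictly for cages more than about 50% oversized*. In this model, the dissymmetry of compression and expansion invoked in Ref. 4 fixes the sign without a fit.

#### 3. A glass with inverse-power-law repulsion

Pressure also changes the energy scale of the potentials and the coupling $C$, both of which were held constant in Ref. 4. Consider any mixture of particles with pair repulsion $\propto r^{-m}$. Let cohesion be represented by a constant internal pressure $P_i$, so that the enthalpy contains the term $(P+P_i)\mathcal V$, with $\mathcal V$ the volume.

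We use the known scale invariance of such systems [13]. Multiply all lengths by $\theta^{-1/3}$ and $P+P_i$ by $\theta^{1+m/3}$. The whole enthalpy landscape is then multiplied by $H=\theta^{m/3}$. The bulk modulus consequently obeys Murnaghan's law [14] exactly:

$$B=B_0+B'P,\qquad B'=1+m/3,\qquad \theta=(1+B'P/B_0)^{1/B'}.$$

In the reduced coordinate $y$, each of $a$, $b$, and $u$ is multiplied by $H$. Thus $\sqrt u\,\rho(0,0)\propto H^{-3/2}$, while $n\propto\theta$.

The elastic dipole of a jump has the dimension of energy, and Poisson's ratio is unchanged. The stress produced at distance $r$ is therefore proportional to $Hd/r^3$. We take the probe to respond to the local pressure with the slope $\partial\nu/\partial P$ of its line shift, so that $C\propto H\,|\partial\nu/\partial P|$.

Equation (5) now gives $\Phi\propto|\partial\nu/\partial P|\,\theta H^{-1/2}$, where $H=\theta^{B'-1}$. For a line shift linear in pressure,

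$$\frac{\Phi(P)}{\Phi(0)}=\left(1+\frac{B'P}{B_0}\right)^{-(B'-3)/(2B')}. \tag{23}$$

This law is independent of the distribution of potentials, and it describes a decrease if and only if $B'>3$. Symmetric TLSs remain symmetric at all pressures in this model, so the mechanism differs from that of Eq. (1).

## IV. RESULTS AND DISCUSSION

All experimental numbers below are taken from Ref. 4.

First, a treatment to all orders in $P$ is needed already for those data. A quartic potential that is symmetric at pressure $P$ had two wells at zero pressure only if $\kappa P<(2|a_0|/3)^{3/2}$. The estimates $\kappa=0.018$ kbar$^{-1}$ and $|a_0|\le0.14$ turn this condition into $P<1.6$ kbar. With these parameters, the symmetric TLSs active at 2.0, 3.5, and 4.9 kbar were all single wells before compression.

Equation (18) shows that the $T^{3/2}$ law, observed at every pressure, survives nevertheless. It does not require any special form of the asymmetry of the distribution. The fitted $\beta$, by contrast, depends on how $F$ is continued to large $\xi$. Using Eq. (21) would lower the linear-fit value from 2.3 to about 0.8, close to the estimate $\beta\sim1$ from isothermal hole widths [15].

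Second, a reduction of the broadening does not by itself establish an asymmetric distribution. The measured line shift is linear in pressure, with slopes of $-7.8$ cm$^{-1}$/kbar at low pressure and $-7.7$ cm$^{-1}$/kbar up to 3.7 kbar. We may therefore evaluate Eq. (23), with $B_0=56$ kbar and $B'=11$:

| $P$ (kbar) | 1.3 | 2.0 | 3.5 | 4.9 |
|---|---|---|---|---|
| $\Phi(P)/\Phi(0)$ | 0.92 | 0.89 | 0.83 | 0.78 |

The measured ratio at 4.9 kbar is 0.64. Elastic stiffening thus gives more than half of the reduction, as well as a curve that flattens with increasing pressure. It does not give the whole reduction. The remaining factor of 0.82 may come from the tilting described by Eqs. (20) and (22). This comparison is only an estimate, because polystyrene is not an inverse-power-law glass and $B'$ was measured at 25 °C.

Third, Eq. (19) replaces the single experimental time by a definite combination of times. As an illustration, take $\tau_0=10^{-12}$ s, $t_c=t_r=180$ s, and $\tau_1=\tau_2=\tau_h=300$ s. Then $\mathcal L\approx40$ instead of $L\approx32$, which raises the broadening by about 11% at given $\Phi$. Two consequences can be tested without knowing $\Phi$:

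- A tenfold longer dwell at $T_c$ increases the $T_c^{3/2}$ term by about 8%. The same change of $t_e$ in Eq. (1) gives 3.5%.
- A tenfold slower initial cooling, completed before the hole is burned, *reduces* the broadening by about 3%. In Eq. (1), a longer time can only increase it.

The derivation is limited to independent sites, the activated rates (3), and isobaric cycles. It does not include tunneling, or the thermal pressure variation of some tens of bars that occurs in a cell filled with solid helium. The error estimates are asymptotic, and their constants have not been evaluated.

## V. SUMMARY AND CONCLUSIONS

We have derived the irreversible broadening of spectral holes at arbitrary pressure for a general class of soft potentials. An exact Jacobian between the potential parameters and the two barrier heights separates the result into an amplitude and a universal kinetic factor. The amplitude is the weighted density of sites at the cusp. The kinetic factor has been obtained with relative error of order $L^{-2}$, up to logarithms, and depends on the dwell and cooling times through Eq. (19).

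Three exact pressure laws follow. In the quartic model, the amplitude measures the distribution of internal forces among initially single-well modes. For a bond in a random cage, its decrease follows from the shape of the pair potential and the rarity of oversized cages. For an inverse-power-law glass, it is fixed by the bulk modulus, and this contribution should be allowed for before an observed suppression is attributed to an asymmetry of the TLS distribution.
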